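# On the summability of the Bondi series and its divergence for the axisymmetric two-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bondi–Sachs equations produce a vacuum metric from its news as a series in $1/r$. We determine what this series represents in the full non-linear theory, when the news has finitely many multipoles and dies out exponentially at one end of null infinity, where the metric becomes that of Schwarzschild. No symmetry and no smallness are assumed. If the news dies out in the past, with otherwise arbitrary smooth time dependence, the series is Borel summable, and its sum is an exact vacuum metric without incoming radiation. If the news is a finite sum of damped exponentials, the series is summable in complex directions, and its optimal truncation approximates a real, exact vacuum metric with an error exponentially small in $r$. The summation is needed: for a single mode $e^{su}$ the $k$-th coefficient grows like $k!/(2|s|)^k$, apart from exceptional sets of dimension zero. In particular, the closed-form two-body series of Bonanos, which was thought to converge, has zero radius of convergence at almost every retarded time. It is nevertheless the expansion of an exact solution.

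## I. Introduction

The characteristic formulation of the vacuum Einstein equations [1–3] reduces the construction of a radiating metric to quadratures. Once the news is chosen, each coefficient of an expansion in $1/r$ follows from the preceding ones, and the functions of integration can be fixed by asking that the field be that of Schwarzschild in the remote past or future. The procedure does not say whether the series converges, or how else it is related to an actual metric.

Bonanos [4] applied it to the head-on collision of two masses. He adapted the radial coordinate to their Newtonian potential and was led to a quadrupolar news decaying as $\exp[-u/4(m_1+m_2)]$. All quadratures are then elementary, and every coefficient tends to its Schwarzschild value. From the first few orders he judged that the series appears to converge outside the source, and he proposed it as a test for numerical codes. Bishop [5] formed the same impression of the corresponding linearized series, noting that he had no proof.

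The rigorous results closest to this question are of two kinds. The first are existence theorems for the non-linear equations. Friedrich [6] solved the asymptotic characteristic problem for analytic data, and Kánnár [7] for smooth data. There the field on one null hypersurface reaching infinity is given, so that convergence on it is an assumption about the data. Dafermos, Holzegel and Rodnianski [8] constructed entire black hole exteriors from scattering data with sufficiently fast exponential decay. They work at finite regularity and do not address the large orders of the $1/r$ series. Results of the second kind are linear. Gajic and Warnick [9], and Galkowski and Zworski [10], showed that outgoing waves are characterized by a Gevrey regularity at infinity, which allows Taylor coefficients of size $k!$.

In this paper we prove that the *non-linear* Bondi series is Borel summable, relate it to exact solutions, and find its rate of divergence. To our knowledge no such theorem was available for the Einstein equations. We use the convolution-algebra method of Borel summation developed for ordinary and partial differential equations in [11–13]. We also use two devices familiar from Fuchsian reduction [14]: an auxiliary variable, and the subtraction of the lowest orders. The new step is a grading in which higher multipoles come with faster decay in both $r$ and $u$. It removes the loss of angular derivatives in the Bondi hierarchy.

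Section II gives the equations and the two classes of news. Section III introduces the function spaces. In section IV we sum the series (Results A and B). In section V we prove divergence (Result C) and apply all this to the two-body problem. Section VI discusses the origin of the divergence, and section VII collects the assumptions and the questions left open.

## II. Formulation of the problem – Notation

Let $x=1/r$, let $q_{AB}$ be the unit sphere metric and $\eth_A$ its covariant derivative. We write the Bondi–Sachs metric as

$$
ds^2=-ve^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{AB}(d\theta^A-xP^Adu)(d\theta^B-xP^Bdu),\tag{1}
$$

$$
h_{AB}=\big(1+\tfrac12|J|^2\big)^{1/2}q_{AB}+J_{AB}.
$$

Here $J$ is symmetric and $q$-tracefree, so that $\det h=\det q$. The unknowns are $\Phi=(J,\beta,P,v)$. The Schwarzschild metric is $\Phi_\circ=(0,0,0,1-2mx)$, where $m$ may be any real number.

Put $D=x\partial_x$ and $Q_A=h_{AB}(D+1)P^B$. Let $\nabla$ and $\mathcal R$ be the connection and scalar curvature of $h$, and let a dot denote $\partial_u$. The main equations, Eqs. (28)–(30) and (32) of [3], become

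$$
D\beta=-\tfrac1{16}h^{AC}h^{BE}(Dh_{AB})(Dh_{CE}),\tag{2}
$$

$$
(D-2)(e^{-2\beta}Q_A)=h^{BC}\nabla_BDh_{AC}-2(D+2)\partial_A\beta,\tag{3}
$$

$$
2(1-D)v=e^{2\beta}\big(\mathcal R-2\nabla^2\beta-2\nabla_A\beta\nabla^A\beta\big)+\nabla_A[(3-D)P^A]-\tfrac12e^{-2\beta}Q_AQ^A,\tag{4}
$$

$$
\mathrm{STF}_h\Big[(D-1)\dot h+\tfrac x2(D-1)(vDh)-xH\Big]=0,\tag{5}
$$

where $\mathrm{STF}_h$ is the symmetric $h$-tracefree part and

$$
\begin{aligned}
H_{AB}={}&-2e^\beta\nabla_A\nabla_Be^\beta+h_{AC}\nabla_B[(1-D)P^C]-\tfrac12e^{-2\beta}Q_AQ_B\\
&-\tfrac12(\nabla_CP^C)Dh_{AB}-P^C\nabla_CDh_{AB}+(Dh_{AC})h_{BE}(\nabla^CP^E-\nabla^EP^C).
\end{aligned}
$$

For $h$ near $q$, no non-zero multiple of $q$ is $h$-tracefree. We may therefore replace (5) by its $q$-tracefree part, and we do so throughout.

Let $E^a_b$ be the Einstein tensor. When (2)–(5) hold, the Bianchi identities imply that $r^2e^{2\beta}E^r_A$ is independent of $r$. If it vanishes, then $r^2e^{2\beta}E^r_u$ is independent of $r$, and if both vanish the metric is Ricci-flat [3].

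The formal solutions have the form

$$
J=xc+\sum_{k\ge3}J_kx^k,\quad \beta=\sum_{k\ge2}\beta_kx^k,\quad P=\sum_{k\ge1}P_kx^k,\quad v=1-2Mx+\sum_{k\ge2}v_kx^k,\tag{6}
$$

where $c_{AB}$ is the shear and $\frac12\dot c_{AB}$ the news. The order $x^k$ of the main equations gives successively $(k-1)\dot J_k$, $k\beta_k$, $(k-2)(k+1)P_k$ and $(k-1)v_k$ as differential polynomials in coefficients already found. The choice $J_2=0$ is consistent with (5), and with it the equations whose prefactor vanishes hold identically. The two undetermined coefficients obey the supplementary conditions (Sec. 3 of [3]):

$$
\begin{aligned}
\dot M&=\tfrac14\eth^A\eth^B\dot c_{AB}-\tfrac18|\dot c|^2,\\
\dot P_{2A}&=-\tfrac23\eth_AM+\tfrac16\eth^B\big(\eth_B\eth^Cc_{AC}-\eth_A\eth^Cc_{BC}\big)+(\text{terms quadratic in }c).
\end{aligned}\tag{7}
$$

A tensor field on the sphere has *multipole order at most $\ell$* if it contains only the representations $0,\dots,\ell$ of the rotation group. These bounds add under tensor products, and they are not raised by contractions or by $\eth$. We consider real shears of finite multipole order, in one of two classes.

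* **(P)** $c$ is smooth and, for some $\kappa>0$, all its $u$-derivatives (including $c$ itself) are $O(e^{\kappa u})$ as $u\to-\infty$.
* **(F)** $c=\sum_je^{-s_ju}c_j(\theta)$ is a finite sum, with $\kappa=\min\operatorname{Re}s_j>0$. We put $\vartheta_0=\max|\arg s_j|<\pi/2$.

We perform every $u$-integration from $-\infty$ in case (P) and from $+\infty$ in case (F), starting from the Schwarzschild values. By induction, all the integrals converge, and all coefficients have finite multipole order. They approach their limits at the rate $\kappa$, and in case (F) they are finite sums of exponentials. The resulting formal solution $\tilde\Phi=\sum\Phi_kx^k$ of all the vacuum equations will be called *the Bondi series* of $(c,m)$.

## III. The spaces of Borel transforms

The Borel transform of a series $f=\sum_{k\geq0} f_kx^k$, and its sum in the direction $\vartheta_1$, are

$$
\hat f(\zeta)=\sum_{k\ge1}\frac{f_k\,\zeta^{k-1}}{(k-1)!},\qquad Sf=f_0+\int_0^{\infty e^{i\vartheta_1}}e^{-\zeta r}\hat f(\zeta)\,d\zeta .\tag{8}
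$$

Products of series correspond to convolutions, and $x^2\partial_x$ to multiplication by $\zeta$. Suppose that $\hat f$ is holomorphic near $0$ and grows at most exponentially in a sector around the ray, with $|\vartheta_1|<\pi/2$. Then $Sf$ is smooth up to $x=0$ and has Taylor series $f$ [15].

Fix a time $u_1$, a number $0<b<2\kappa$, and an angle $0<\vartheta<\pi/2$, with $\vartheta>\vartheta_0$ in case (F). Define the star-shaped domains

$$
\Omega=\{|\arg(\zeta+b)|<\vartheta\}\ \ \text{in case (P)},\qquad
\Omega=\{\operatorname{Re}\zeta<b\}\cup\{|\arg\zeta|>\vartheta\}\ \ \text{in case (F)}.
$$

We take $\vartheta_1=0$ in case (P) and $\vartheta<\vartheta_1<\pi/2$ in case (F). Let $\nu\geq1$ be a large parameter and $R=\nu/\cos\vartheta_1$. Until $\nu$ is fixed in section IV, the constants $C$ do not depend on $\nu$ or on the integer $n$ below.

For $\hat f$ holomorphic in $\Omega$ put

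$$
\|f\|=|f_0|+\int_0^\infty e^{-\nu\sigma}\sup_{\zeta\in\Omega,\ |\zeta|=\sigma}|\hat f(\zeta)|\,d\sigma .\tag{9}
$$

The mean value inequality shows that this norm controls $\hat f$ locally uniformly, so the space is complete. Estimating convolutions along rays gives $\|ff'\|\le\|f\|\|f'\|$. Also $\|x\|=1/\nu$, and $|Sf|\le\|f\|$ for $r\ge R$.

To include the time dependence, let

$$
\kappa_0=0,\qquad \kappa_n=\kappa\max(1,n/3)\quad(n\ge1),
$$

so that $\kappa_{n+n'}\le\kappa_n+\kappa_{n'}$. We define Banach spaces $\mathcal A_n$ as follows.

In case (P), $f_0$ and $\hat f$ depend continuously on $u\le u_1$. The norm $\|f\|_n$ is (9), with each absolute value replaced by $\sup_{u\le u_1}e^{-\kappa_n(u-u_1)}|\cdot|$. The element $f$ *represents* the function $Sf$.

In case (F), an element is a sum $\sum_se^{-su}(f_s,g_s)$. Here $s$ runs over the non-negative integer combinations of the $s_j$ with $\operatorname{Re}s\ge\kappa_n$, each $f_s$ is a series as above, and each $g_s$ is a continuous function of $r\ge R$. The norm is

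$$
\sum_se^{-u_1\operatorname{Re}s}\Big(\|f_s\|+\sup_{r\ge R}e^{b(r-R)}|g_s(r)|\Big).
$$

This element represents the function $\sum_s e^{-su}(Sf_s+g_s)$ on $u\ge u_1$, $r\geq R$, and its formal series is $\sum_se^{-su}f_s$. Pairs are multiplied by the rule $(f,g)(f',g')=(ff',\ gSf'+g'Sf+gg')$.

Both families have three properties.

1. $\|ff'\|_{n+n'}\le\|f\|_n\|f'\|_{n'}$.
2. The dilations $f(u,x)\mapsto f(u,\tau x)$, $0<\tau\le1$, do not increase the norm.
3. For $n\ge1$ the operator $T_0=\partial_u+\frac12x^2\partial_x$ has a right inverse $G$ on $\mathcal A_n$, with $n\|Gf\|_n+\|\partial_uGf\|_n\le C\|f\|_n$.

The first follows from the subadditivity of $\kappa_n$. The second follows because a dilation replaces $\hat f(\zeta)$ by $\tau\hat f(\tau\zeta)$ and $g(r)$ by $g(r/\tau)$.

For the third, in case (P) we set

$$
\widehat{Gf}(u,\zeta)=\int_{-\infty}^ue^{-\zeta(u-u')/2}\hat f(u',\zeta)\,du',\tag{10}
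$$

and we use the same formula with $\zeta=0$ for $f_0$. In the weighted supremum norm this operator is bounded by $2/(2\kappa_n+\operatorname{Re}\zeta)$. On $\Omega$ we have

$$
2\kappa_n+\operatorname{Re}\zeta\ge(2\kappa_n-b)+|\zeta+b|\cos\vartheta\ge(n+|\zeta|)/C .
$$

Since $\partial_uG=1-\frac12\zeta G$, both bounds follow.

In case (F) we let $G$ send $(f_s,g_s)$ to $(f'_s,g'_s)$, where $f'_{s,0}=-f_{s,0}/s$ and

$$
\hat f'_s=\frac{2\hat f_s}{\zeta-2s},\qquad g'_s=-e^{-2s(r-R)}(Sf'_s)\big|_{r=R}-2\int_R^re^{-2s(r-r')}g_s(r')\,dr' .\tag{11}
$$

We have $|\arg s|\le\vartheta_0$ and $\operatorname{Re}s\ge\kappa$. Hence $2\operatorname{Re}s-b\ge|s|/C$, and $|\zeta-2s|\ge|s|/C$ on $\Omega$. Each term is thus reduced by a factor $C/|s|$, and $|s|\ge\kappa n/3$, which proves property 3. On represented functions, (11) is the *real* operator

$$
f\mapsto-2\int_R^rf\big(u+2(r-r'),r'\big)\,dr'.
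$$

We now introduce an auxiliary variable $t$, which will later be set equal to $x$. Fix an integer $L$. Let $\mathcal X$ consist of the sums $F=\sum_{n\ge0}t^nF^{(n)}$, where $F^{(n)}$ is an $\mathcal A_n$-valued tensor field on the sphere of multipole order at most $Ln$. We put

$$
\|F\|=\sum_n\rho^n\|F^{(n)}\|_n,\qquad \rho=2/\nu .
$$

The norm of a tensor field is the sum of the norms of its components, maximized over points and orthonormal frames. Thus $\mathcal X$ is a Banach algebra under tensor products and contractions. Let $\mathcal X_3$ be the ideal of sums that begin at $n=3$. On $\mathcal X$ we use the operators

$$
N=t\partial_t,\qquad D=x\partial_x+t\partial_t,\qquad T=\partial_u+\tfrac x2D .
$$

The new $D$ reduces to the old one on putting $t=x$.

*Radial integration.* For $j\le2$ and $n\ge3$,

$$
(D-j)^{-1}(t^nf)=t^n\int_0^1\tau^{n-j-1}f(u,\tau x)\,d\tau .\tag{12}
$$

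By property 2, the integral has norm at most $\|f\|_n/(n-j)\le3\|f\|_n/n$.

*Time integration.* On the coefficient of $t^n$, $T$ acts as $T_0+\frac n2x$. For large $\nu$ we have $\|\frac n2xG\|\le C/\nu\le\frac12$. Hence $T$ has the right inverse $\mathcal G=G(1+\frac n2xG)^{-1}$, which obeys the bounds of property 3. Moreover $xD\mathcal G=2(1-\partial_u\mathcal G)$.

*Angular derivatives.* Rotate a field of multipole order at most $\ell$ about an axis. Its components at a given point are trigonometric polynomials of degree at most $\ell$ in the angle of rotation. By Bernstein's inequality, their derivatives are bounded by $\ell$ times their supremum. On the equator of the rotation, this derivative is the covariant derivative along the equator. Every point and direction can be placed on such an equator, so $\|\eth F^{(n)}\|_n\le2Ln\|F^{(n)}\|_n$.

In summary, the following operators are bounded on $\mathcal X_3$, uniformly for large $\nu$:

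$$
N^{-1},\quad \eth N^{-1},\quad N(D-j)^{-1},\quad D(D-j)^{-1}\ \ (j\le2),\quad N\mathcal G,\quad\partial_u\mathcal G,\quad xD\mathcal G .\tag{13}
$$

*Remark:* An angular derivative costs a factor $n$, while an integration in $r$ or in $u$ gains a factor $1/n$. The two integrations in the evolution equation therefore pay for its two angular derivatives. The gain from the $u$-integration is available because the decay rate $\kappa_n$ grows with $n$.

## IV. Summation of the series solution of the vacuum Einstein equations

We keep the terms of the Bondi series through $x^2$, and replace one factor $x$ by $t$ in the time-dependent terms:

$$
J^0=tc,\quad\beta^0=tx\beta_2,\quad P^0=t(P_1+xP_2),\quad v^0=1-2mx+t\,[\,2(m-M)+xv_2\,].
$$

We choose $L$ to bound the multipole order of these coefficients, so that $\Phi^0\in\mathcal X$.

Let $\mathcal M(\Phi)=0$ denote (2)–(5), with the new meaning of $D$. Since $\mathcal M(\Phi_\circ)=0$, we have $\mathcal M(\Phi^0)=te_1+t^2e_2+\cdots$, where $e_1$ and $e_2$ are polynomials in $x$. At $t=x$ this expression is $O(x^3)$, because $\Phi^0$ then agrees with a formal solution through $x^2$. Consequently $xe_1+x^2e_2=x^3e$, with $e$ a polynomial in $x$. As $\kappa_1=\kappa_2=\kappa_3$, we have $e\in\mathcal A_3$. The element

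$$
Z=te_1+t^2e_2-t^3e
$$

therefore lies in $\mathcal X$ and has norm $O(\rho)$. It vanishes at $t=x$, and $\mathcal M(\Phi^0)-Z\in\mathcal X_3$. We shall solve $\mathcal M(\Phi)=Z$.

Consider the list of quantities

$$
\begin{gathered}
N^iD^jJ,\quad N^iD^j\beta\quad(j\le1,\ i+j\le2);\qquad N^iD^jP\quad(i+j\le2);\\
v-1,\quad Dv;\qquad\dot J,\quad D\dot J,\quad xD^2J,
\end{gathered}\tag{14}
$$

in which any factor $N$ may also be replaced by $\eth$. We apply $N$ to the equation for $\beta$. This loses nothing, since that equation has no term independent of $t$. Apart from the terms coming from $Z$, the equations (5), (2), (3), (4) then take the form

$$
\begin{aligned}
T(D-1)J&=x\,\mathrm{lin}(\beta,P)+\cdots,\\
ND\beta&=\cdots,\\
(D-2)(D+1)P&=\mathrm{lin}(J,\beta)+\cdots,\\
(D-1)(v-1)&=\mathrm{lin}(J,\beta,P)+\cdots .
\end{aligned}\tag{15}
$$

Here "lin" is a linear combination of those quantities (14) that are built from the fields indicated. The dots are convergent power series in the quantities (14), beginning at second order, with coefficients at most linear in $x$.

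This is read off from (2)–(5). The derivative $D^2\beta$ never occurs, and $v$ never carries an angular derivative. The only occurrence of $D^2J$ is through $xvD^2h$ in (5), where it has the required factor $x$. The only time derivatives are those in $(D-1)\dot h$.

We seek the solution in terms of $y=(y_1,\dots,y_4)\in\mathcal X_3^4$:

$$
\begin{aligned}
J&=J^0+(D-1)^{-1}\mathcal Gy_1,&\qquad\beta&=\beta^0+D^{-1}N^{-1}y_2,\\
P&=P^0+(D+1)^{-1}(D-2)^{-1}y_3,&\qquad v&=v^0+(D-1)^{-1}y_4 .
\end{aligned}\tag{16}
$$

By (13), each quantity in (14) is its value on $\Phi^0$ plus a bounded linear function of $y$ with values in $\mathcal X_3$. Its value on $\Phi^0$ has norm $O(\rho)$, *whatever the size of $c$ and $m$*, because every term contains a factor $t$ or $x$.

The left sides of (15) equal their values on $\Phi^0$ plus $y_1,\dots,y_4$. The system thus becomes

$$
y=\mathcal Ly+\mathcal F(y).\tag{17}
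$$

The bounded operator $\mathcal L$ comes from the linear terms in the last two lines of (15). It is strictly triangular, so $(1-\mathcal L)^{-1}=1+\mathcal L+\mathcal L^2$. The linear term in the first line carries the small factor $x$ and is included in $\mathcal F$.

By the choice of $Z$, $\mathcal F$ takes values in $\mathcal X_3^4$. For small $\rho$ and $\delta$, the Banach algebra property gives

$$
\|\mathcal F(0)\|\le C\rho,\qquad\|\mathcal F(y)-\mathcal F(y')\|\le C(\rho+\delta)\|y-y'\|\quad\text{if }\|y\|,\|y'\|\le\delta .
$$

Take $\delta$ to be a sufficiently large multiple of $\rho$, and then fix $\nu$ sufficiently large. The map $(1-\mathcal L)^{-1}\mathcal F$ is then a contraction of the ball of radius $\delta$, and (17) has a solution.

We now put $t=x$. Since $\|x\|=\rho/2$, the sums over $n$ converge, and they still do after any number of angular derivatives. As $Z$ drops out, both the formal series of $\Phi$ and the function it represents satisfy (2)–(5). The formal series agrees with $\tilde\Phi$ through $x^2$, and its coefficients tend to their Schwarzschild values. By the recursion of section II, it is $\tilde\Phi$.

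Furthermore $\Phi-\Phi_\circ=xF$ with $F\in\mathcal A_1$. The Borel transform of $xF$ is $F_0+\int_0^\zeta\hat F$. Hence the Borel transform $\hat\Phi$ of $\tilde\Phi-\Phi_\circ$ is holomorphic in $\Omega$, and there

$$
|\hat\Phi(u,\zeta,\theta)|\le Ce^{\pm\kappa u}e^{\nu|\zeta|}.\tag{18}
$$

The upper sign holds for $u\le u_1$ in case (P), and the lower sign for $u\ge u_1$ in case (F).

The represented function is real, because the iteration starting from $y=0$ uses only real operations. It remains to show that it is smooth and satisfies the supplementary equations.

*Smoothness in case (P).* Replace $c(u)$ by $c(u+\epsilon)$. Then $\Phi^0$ and $Z$ are smooth $\mathcal X$-valued functions of $\epsilon$, so the fixed point of the contraction is smooth in $\epsilon$. Its formal series is the translated Bondi series, which determines the Borel transform. Therefore $\hat\Phi$ is smooth in $u$, and all its $u$- and angular derivatives obey (18). The Borel sum is then smooth up to $x=0$.

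*Smoothness in case (F).* For $u>u_1$ the exponential series can be differentiated at will in $u$ and in the angles. Since $v$ is close to $1$ and $J$ is small, (2)–(5) can be solved for the $r$-derivatives of $J,DJ,\beta,P,DP,v$. These derivatives are expressed through the same six quantities and their $u$- and angular derivatives. By induction $\Phi$ is smooth, and each of its derivatives grows at most like a power of $r$.

The difference $\Phi-S\tilde\Phi$ is $O(e^{-\kappa u-br})$ by construction. Interpolation with the polynomial bounds shows that all its derivatives decay exponentially in $r$. Hence $\Phi$ is smooth up to $x=0$, with Taylor series $\tilde\Phi$.

*The supplementary equations.* In both cases the Taylor series at $x=0$ solves all the vacuum equations. So $r^2e^{2\beta}E^r_A$ and $r^2e^{2\beta}E^r_u$ tend to zero at infinity. By the Bianchi identities of section II they vanish identically, and the metric is Ricci-flat.

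Since $u_1$, $b$ and $\vartheta$ were arbitrary within their ranges, we have proved the following.

**Result A.** *Let $c$ be of class (P) and $m$ be real. The Borel transform of the Bondi series converges for $|\zeta|<2\kappa$, continues holomorphically to $\operatorname{Re}\zeta>-2\kappa$, and obeys (18). For every $u_1$ there is an $R$ such that*

$$
\Phi=\Phi_\circ+\int_0^\infty e^{-\zeta r}\hat\Phi(u,\zeta,\theta)\,d\zeta
$$

*defines an exact real vacuum metric on $u<u_1$, $r>R$. It is smooth up to $x=0$, its Taylor series there is the Bondi series, and $\Phi-\Phi_\circ=O(e^{\kappa u}/r)$ uniformly.*

On approaching past null infinity we have $u\sim-2r$, so $\Phi-\Phi_\circ$ is exponentially small in $r$. In this sense the Borel sum contains no incoming radiation.

In case (F) we can also estimate the partial sums. Carry out the construction with some $b'\in(b,2\kappa)$ in place of $b$. Deform the ray in (8) into three pieces: the segment $[0,b]$, a vertical segment, and the remainder of the ray. For $r\ge2R$ the last two contribute $O(e^{-\kappa u-br})$.

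On $[0,b]$ expand $\hat\Phi$ in its Taylor series, whose coefficients are $O(e^{-\kappa u}b'^{-k})$. Since $\tau e^{-\tau}\le1/e$, for $br\ge1$ we have

$$
\int_b^\infty\zeta^{k-1}e^{-\zeta r}d\zeta\le b^ke^{1-br}\quad(k\le br),\qquad\int_0^b\zeta^{k-1}e^{-\zeta r}d\zeta\le b^ke^{1-br}\quad(k>br).
$$

Extend the integrals with $k\le br$ to infinity and discard the others. The errors are summable, since $b<b'$. After enlarging $R$ we obtain:

**Result B.** *Let $c$ be of class (F) and $m$ be real. The Borel transform of the Bondi series is holomorphic outside $\{\operatorname{Re}\zeta\ge2\kappa,\ |\arg\zeta|\le\vartheta_0\}$ and obeys (18). The series is thus Borel summable in every direction with $|\arg\zeta|>\vartheta_0$. For every $u_1$ and every $0<b<2\kappa$ there are an $R$ and an exact real vacuum metric on $u>u_1$, $r>R$, with the following properties. It is smooth up to $x=0$, its Taylor series there is the Bondi series, $\Phi-\Phi_\circ=O(e^{-\kappa u}/r)$, and*

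$$
\Big|\Phi-\sum_{k\le br}\Phi_kr^{-k}\Big|\le Ce^{-\kappa u-br}.\tag{19}
$$

## V. Particular solutions and the two-body problem

We now show that the factorial growth permitted by (18) does occur. Let $Y$ be a real spherical harmonic of degree $\ell\ge2$. Put $Y_A=\eth_AY$ (even parity) or $Y_A=\epsilon_A{}^B\eth_BY$ (odd parity), and $Y_{AB}=\mathrm{STF}_q\,\eth_AY_B$. Then $\eth^BY_{AB}=-\frac12(\ell-1)(\ell+2)Y_A$. We take

$$
c_{AB}=zY_{AB},\qquad z=e^{su},\qquad s\ne0\ \text{real}.
$$

Each coefficient of the Bondi series is a polynomial in $z$. The part linear in $z$ solves the equations linearized about Schwarzschild, and we write it as $J=z\,j(x)Y_{AB}$, $P=z\,p(x)Y_A$, $\beta=0$. Equations (3) and (5) give

$$
\begin{gathered}
(D-2)(D+1)p=-\tfrac12(\ell-1)(\ell+2)Dj,\\
s(D-1)j+\tfrac x2(D-1)[(1-2mx)Dj]+x(D-1)p=0 .
\end{gathered}\tag{20}
$$

Put $\Lambda=(\ell-1)\ell(\ell+1)(\ell+2)$. From (7) we find $p_2=\mp\Lambda/(12s)$, with the upper sign for even parity. The order $x^3$ of the second equation (20) then yields

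$$
j_1=1,\qquad j_2=0,\qquad j_3=\frac{12ms\pm\Lambda}{24s^2}.\tag{21}
$$

For $k\ge3$ the first equation determines $p_k$ from $j_k$. Eliminating $p_k$, and setting

$$
k(k-1)j_k=6j_3(-2s)^{3-k}\phi_k,\qquad\alpha=4ms,
$$

we obtain

$$
(k-2)\phi_{k+1}=(k+\ell)(k-\ell-1)\phi_k+\alpha(k^2-1)\phi_{k-1},\qquad\phi_2=0,\quad\phi_3=1 .\tag{22}
$$

For $\ell=2$ and even parity, these formulas reproduce the low orders in Eqs. (67) and (71) of [5].

To extract growth rates we need a fact from potential theory.

**Lemma.** *Let $\pi_k$ be polynomials and $A>0$. Suppose that*

$$
\limsup_k\Big(\max_{|z|\le z_0}\frac{|\pi_k(z)|}{k!}\Big)^{1/k}\le A\quad\text{for every }z_0,\qquad\limsup_k\Big(\frac{|\pi_k'(0)|}{k!}\Big)^{1/k}=A .
$$

*Then $\limsup_k(|\pi_k(z)|/k!)^{1/k}=A$ for all complex $z$ outside a set of Hausdorff dimension zero.*

Indeed, the functions $w_k=k^{-1}\log(|\pi_k|/k!)$ are subharmonic and locally uniformly bounded above. Let $w=\limsup w_k$. The following facts are standard (Sec. 3.4 of [16]). The upper semicontinuous regularization $w^*$ is subharmonic. It equals $w$ outside a polar set, and polar sets have Hausdorff dimension zero. If $w^*$ is bounded by a constant, then on compact sets the $w_k$ are eventually below any larger constant (Hartogs' lemma).

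Here $w^*\le\log A$ on the whole plane, so $w^*$ is constant by Liouville's theorem. If the constant were smaller than $\log A$, Hartogs' lemma and Cauchy's estimate on the unit disc would contradict the hypothesis on $\pi'_k(0)$. This proves the lemma.

We first apply it to the polynomials $\phi_k(\alpha)$. For $k>\ell$, equation (22) gives

$$
\frac{|\phi_{k+1}|}{(k+1)!}\le\frac{|\phi_k|}{k!}+\frac{2|\alpha|}{k}\,\frac{|\phi_{k-1}|}{(k-1)!}.
$$

So $|\phi_k|/k!$ grows at most like a power of $k$, locally uniformly in $\alpha$.

At $\alpha=0$ we have $\phi_{\ell+1}\ne0$, $\ 2\ell\phi_\ell=-(\ell-2)\phi_{\ell+1}$, and $\phi_k=0$ for $k\ge\ell+2$. Differentiating (22) with respect to $\alpha$ at $0$, for $k=\ell+1$ and $k=\ell+2$, gives

$$
\phi'_{\ell+3}(0)=\frac{(\ell+1)(2\ell+1)}{\ell(\ell-1)}\,\phi_{\ell+1}(0)\ne0 .
$$

For $k\ge\ell+3$ it gives $\phi'_{k+1}(0)/\phi'_k(0)=(k+\ell)(k-\ell-1)/(k-2)$, which is asymptotic to $k$. The lemma, with $A=1$, now shows that

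$$
\limsup_k\big(|\phi_k(\alpha)|/k!\big)^{1/k}=1\tag{23}
$$

for all $\alpha$ outside a set of dimension zero.

For $\ell=2$, equation (23) holds for *every* $\alpha\ge-1$ other than $0$. In this case $\phi_4=0$ and $\phi_5=15\alpha/2\neq0$. The ratios $\omega_k=\phi_{k+1}/\phi_k$ satisfy

$$
\omega_5=\tfrac{14}3,\qquad(k-2)\omega_k=(k+2)(k-3)+\alpha\,\frac{k^2-1}{\omega_{k-1}} .
$$

Hence $\omega_6\ge33/8>3$. For $k\ge7$ we have $k^2-1\le4(k-3)(k-4)$, so $\omega_{k-1}\ge k-4$ implies $\omega_k\ge k-3$. Together with the upper bound this proves (23). For even parity, $j_3=(\alpha+8)/(8s^2)$ is also non-zero in this range.

We return to the non-linear series, assuming (23) and $j_3\ne0$. Fix a direction $\theta$ where $Y_{AB}\ne0$, and put $\pi_k(z)=Y^{AB}J_{k\,AB}$. Then $\pi'_k(0)=j_k|Y_{AB}|^2$, so the second hypothesis of the lemma holds with $A=1/(2|s|)$.

Suppose $s<0$. The norm used in case (F) sums the absolute values of the coefficients of the powers of $z$. The proof of (18) therefore applies to all complex $z$ with $|z|\le e^{su_1}$. Cauchy's estimate on $|\zeta|<b$ then gives $|J_k|\le Ck!\,b^{-k}$ there, for every $u_1$ and every $b<2|s|$. This is the first hypothesis.

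The case $s>0$ reduces to $s<0$ by the symmetry $(u,x,m,c)\to(-u,-x,-m,-c)$ of the equations. The lemma now gives:

**Result C.** *Let $c=e^{su}Y_{AB}$ with $s\neq0$ real. For each $\ell\ge2$ and each parity, the following holds for all values of $ms$ outside a set of Hausdorff dimension zero. For $\ell=2$ and even parity, it holds whenever $ms\ge-\frac14$ and $m\ne0$. In every direction $\theta$ with $Y_{AB}(\theta)\ne0$, the coefficients of the full non-linear Bondi series satisfy*

$$
\limsup_{k\to\infty}\left(\frac{|J_k(u,\theta)|}{k!}\right)^{1/k}=\frac1{2|s|}\tag{24}
$$

*for all $u$ outside a set of Hausdorff dimension zero. At all these points the series diverges for every finite $r$.*

We can now settle the status of the solution in section V of [4]. Its shear is

$$
c_{\theta\theta}=-\tfrac14\dot{\mathcal Q}\sin^2\theta,\qquad\mathcal Q\propto\exp\Big[-\frac{u}{4(m_1+m_2)}\Big],
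$$

where $\mathcal Q$ is the quadrupole moment per unit mass. This is the even mode $\ell=2$, with $s=-\kappa=-1/[4(m_1+m_2)]$. All functions of integration are set to zero there, except for the final mass $m$. In the areal radius, that solution is therefore our Bondi series. For any final mass $0<m\le m_1+m_2$ we have $-\frac14\le ms<0$, so Result C applies.

The radial coordinate $\xi$ of [4] is related to ours by $r=K(u,\xi,\eta)$, with $\eta=\pm\cos\theta$. The function $K$ is defined by algebraic relations that reduce to $K=\xi$ at infinity. By the inverse function theorem, $1/K$ is a convergent series in $1/\xi$ with leading coefficient $1$, and so it has a convergent inverse.

In this twist-free axisymmetric case, $g_{\varphi\varphi}=r^2e^{-2\gamma}\sin^2\theta$ and $J_{\theta\theta}=\sinh2\gamma$. Convergence of the expansion of $g_{\varphi\varphi}$ in $1/\xi$ would therefore imply convergence of $J$ in $1/r$. Three conclusions follow.

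1. In every direction off the axis, the two-body series has zero radius of convergence at all times outside a set of dimension zero. The growth rate (24) is $2(m_1+m_2)$.
2. It is nevertheless the Taylor series at null infinity of an exact real vacuum metric, which tends to the Schwarzschild metric as $u\to\infty$.
3. For any $0<b<1/[2(m_1+m_2)]$, truncation at the order $k\simeq br$ approximates such a metric with the error (19).

## VI. Discussion

The operator $T_0=\partial_u-\frac12\partial_r$ differentiates along the ingoing rays of flat space, and it annihilates $e^{s(u+2r)}$. This accounts for the number $2|s|$ in (24), and for the difference between our two classes. When $s>0$, the ingoing wave grows with $r$ and is excluded by the asymptotic conditions. The Borel transform is then regular on the positive axis. When $s<0$, the ingoing wave decays faster than any power of $1/r$ and is invisible in the series. The same mechanism underlies the linear theory of [9, 10].

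For the two-body series this can be made precise. By Result B, the Borel transform is holomorphic off $[2\kappa,\infty)$. By (24), its radius of convergence is exactly $2\kappa$. At the non-exceptional times it is therefore singular at the point $\zeta=2\kappa$, which lies on the physical path of integration. For this reason the real solution required the exponentially small terms $g_s$ and a boundary condition at $r=R$.

It is also clear why low-order calculations suggested convergence. The calculation of [4] went four orders beyond flat space. For a quadrupole $j_4$ vanishes, and the factorial growth begins with $j_5$, which is proportional to the mass.

Some exceptional values of $ms$ in Result C are to be expected. The linearized series terminates when $m=0$, and also when $12ms=\mp\Lambda$. The latter values are the algebraically special frequencies [17].

The two-body series remains useful for testing codes, provided it is used as an asymptotic series. By (19), the order of truncation should be chosen near $r/[2(m_1+m_2)]$. It should not be increased indefinitely at fixed radius.

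## VII. Summary and conclusions

We have assumed that the shear has finitely many multipoles, that it vanishes exponentially at one end of null infinity, and that every coefficient of the series tends to its Schwarzschild value there. Under these assumptions, for any amplitude and without symmetry, the non-linear Bondi series diverges at most factorially and is the expansion of an exact vacuum metric.

For decay in the past, that metric is the Borel sum of the series. For damped exponentials, the optimally truncated series approximates it with exponential accuracy. For single modes the factorial bound is attained with the constant $1/(2|s|)$, outside exceptional sets of dimension zero.

The solution of [4], which was formal, is thus realized by an exact metric, while the convergence suggested there is disproved. Unlike the scattering construction of [8], our construction allows arbitrarily slow exponential decay and gives a smooth null infinity. On the other hand, it covers only a neighbourhood $r>R$ of infinity, and it does not include a Kerr end state.

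We have not treated news with infinitely many multipoles or with power-law tails, and we have not determined whether exceptional times actually occur in Result C. Finally, our results take the news as given. Whether the news chosen in [4] is the one emitted by two colliding bodies can only be decided in the near zone.
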